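\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\title{Boundary conditions and partial indices\\ of Darboux transformed matrix Dirac problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the boundary conditions created by a Darboux transformation of any order of a $2m\times2m$ Dirac problem with an $L^p$ potential. The transformed solutions vanish to orders equal to the observability indices of the transformation functions. Every Dirac problem with integer Bessel singularities arises in this way, which yields a description of the spectral data of such problems and a trace formula.
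\end{abstract}

\section{Introduction}

Darboux (SUSY) transformations of the one-dimensional Dirac equation exist in two forms: the first order intertwining of \cite{NPS}, and the double commutation of \cite{GT,T} with its matrix generalization \cite{Sa}. On a finite interval they change the boundary conditions along with the potential. This change enters the relation between the Green functions of SUSY partners, studied in \cite{SSP} for the Schr\"odinger equation and in \cite{P} for the Dirac equation.

Pozdeeva and Tarasov \cite{PT} treated one first order transformation of a regular two-component problem, built from two eigenfunctions. They showed that the transformed solutions vanish at the ends, and concluded that the trace of the difference of the Green functions consists of two pole terms.

For two components much more is now known. Double commutation changes the strength of a Bessel singularity by one. Following an idea of Krein, this was used in \cite{AHM} to reduce the inverse problem for radial Dirac operators to the regular one, and in \cite{BEKT} to describe their Weyl functions; see also \cite[Section 4]{Sa}, and \cite{Gu} for the Schr\"odinger case. For $2m$ components the spectral data have been described for regular problems with a particular pair of boundary conditions \cite{MP,Pu}. Singularities of coupled Schr\"odinger equations under Darboux transformations were studied in \cite{AM,GV,BSPS}. We know of no work that determines the boundary conditions produced by an arbitrary set of eigenfunctions of a matrix Dirac problem, or the spectral data of the resulting singular problems.

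This paper solves both problems for every $m$, all separated self-adjoint boundary conditions and potentials in $L^p$, $1<p<\infty$. It turns out that for $m>1$ the new boundary conditions need not be zero-valued, and that the number of transformation functions does not determine the singularity.

In Section 2 we give two forms of the transformed solutions and state the main theorem. In Section 3 we prove it and find the transformed spectrum. In Section 4 we prove the converse. In Section 5 we describe the spectral data. In Section 6 we draw the consequence for the Green functions.

\section{Integral and algebraic forms of the transformed solutions}

Fix $1<p<\infty$ and a finite interval $(a,b)$. We consider
\[
h\psi=E\psi,\qquad h=\gamma\partial_x+V(x),\qquad \gamma=i\sigma_2\otimes I_m,\qquad V^*=V.
\]
A subspace $\cL\subset\C^{2m}$ is \emph{Lagrangian} if $\dim\cL=m$ and $\cL\perp\gamma\cL$. Let $\cD$ be the class of problems $H=(V,\cL_a,\cL_b)$ with Lagrangian $\cL_a,\cL_b$ and
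\begin{equation}\label{class}
\gamma V(x)=\frac{A_a}{x-a}+\frac{A_b}{x-b}+R(x),\qquad R\in L^p(a,b).
\end{equation}
For $c=a,b$ the matrix $A_c$ is required to be Hermitian, to anticommute with $\gamma$, to leave $\cL_c$ invariant, and to have non-negative integer eigenvalues $\kappa_1\ge\dots\ge\kappa_m$ on $\cL_c$. We call them the \emph{indices} at $c$. The end $c$ is \emph{regular} if $A_c=0$. The boundary conditions are
\begin{equation}\label{bc}
\psi(c)\in\cL_c^0:=\cL_c\cap\ker A_c,\qquad c=a,b.
\end{equation}
A solution satisfying (\ref{bc}) at $a$ (at $b$) is called left (right). We argue at $a$ and put $t=x-a$. Statements at $b$ follow by reflection.

The symbol $\eps$ denotes any function such that $\eps=O(t^{1-1/p})$ and $\eps/t\in L^p$ near $t=0$. By the inequalities of H\"older and Hardy, for $r\in L^p$,
\begin{equation}\label{hardy}
\int_0^t|r(s)|\,ds=\eps,\qquad t\int_t^{t_0}|r(s)|\,\frac{ds}{s}=\eps .
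\end{equation}
Taking $r=\eps/s$ we get $\int_0^ts^k\eps\,ds=t^{k+1}\eps$ for $k\ge0$, and $\int_t^{t_0}s^{-k-1}\eps\,ds=t^{-k}\eps$ for $k\ge1$.

\begin{lemma}\label{l1}
Let $H\in\cD$. Every nonzero solution of $h\psi=E\psi$ has the form $\psi=t^k(e+\eps)$ with $A_ae=ke$, $e\ne0$, and every such pair $(k,e)$ occurs. Conditions (\ref{bc}) define a self-adjoint operator $H$ with discrete spectrum. On its domain, with $\delta=\min(1-1/p,1/2)$,
\begin{equation}\label{graph}
|\psi(x)|+|x-c|^{-\delta}|\psi(x)-\psi(c)|\le C(\|\psi\|+\|H\psi\|),\qquad c=a,b.
\end{equation}
\end{lemma}

\begin{proof}
We use Levinson's method. Near $a$ the equation reads $\psi'=(A_a/t+R_E)\psi$ with $R_E\in L^p$. Let $Q_+$ be the spectral projection of $A_a$ for the eigenvalues greater than $k$, and let $Q_-=1-Q_+$. Consider
\[
z(t)=e+\int_0^t(t/s)^{A_a-k}Q_-(R_Ez+g)\,ds-\int_t^{t_0}(t/s)^{A_a-k}Q_+(R_Ez+g)\,ds .
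\]
The two kernels have norms at most $1$ and $t/s$. For small $t_0$ the right side is therefore a contraction in $C[0,t_0]$.

For $g=0$ we obtain a solution $\psi=t^kz$, and $z=e+\eps$ by (\ref{hardy}). An eigenbasis of $A_a$ gives a fundamental system. This proves the first claim.

Now let $\psi,h\psi\in L^2$, and take $k=E=0$, $e=0$, $g=-\gamma h\psi$. Then $z=O(t^\delta)$, and $\psi-z$ is a square integrable solution of the homogeneous equation. Hence $\psi=\psi(a)+O(t^\delta)$ with $\psi(a)\in\ker A_a$, and all vectors of $\ker A_a$ occur. The subspace $\cL_c^0$ is Lagrangian in $\ker A_c$, so Green's formula shows that $H$ is self-adjoint. The closed graph theorem gives (\ref{graph}). The resolvent thus maps $L^2$ boundedly into $L^\infty$, and so is a Hilbert--Schmidt operator.
\end{proof}

In particular, the left solutions form a space of dimension $m$, and so do the right ones.

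Let the end $a$ be regular. Let $M$ and $N$ be $n$-dimensional $h$-invariant spaces of functions $f$ with $f(a)\in\cL_a$. Arrange bases of $M$ and $N$ as the columns of matrices $\Pi$ and $\Xi$, so that $h\Pi=\Pi\Lambda$ and $h\Xi=\Xi\Omega$. For every locally absolutely continuous $f$,
\begin{equation}\label{lagr}
(\Xi^*\gamma f)'=\Xi^*hf-\Omega^*\Xi^*f .
\end{equation}
Hence $S(x)=\int_a^x\Xi^*\Pi$ satisfies
\begin{equation}\label{lyap}
S'=\Xi^*\Pi,\qquad S\Lambda-\Omega^*S=\Xi^*\gamma\Pi .
\end{equation}
Where $S$ is invertible we define the Darboux transformation, in the form used in \cite{Sa}, by
\begin{equation}\label{dt}
\wt h=\gamma\partial_x+\wt V,\qquad \wt V=V+[\gamma,P],\qquad P=\wt\Pi\,\Xi^*,\qquad\wt\Pi=\Pi S^{-1}.
\end{equation}
From (\ref{lyap}) we get $h\wt\Pi=\Pi\Lambda S^{-1}-\gamma P\wt\Pi$ and $\Pi\Lambda S^{-1}=\wt\Pi\Omega^*+P\gamma\wt\Pi$. Therefore
\begin{equation}\label{int}
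\wt h\wt\Pi=\wt\Pi\Omega^*,\qquad
\wt h(f-\wt\Pi F)=hf-\wt\Pi(\Xi^*\gamma f+\Omega^*F)\quad\text{if }F'=\Xi^*f .
\end{equation}
These identities hold for any $S$ obeying (\ref{lyap}).

Two choices of $F$ in (\ref{int}) give two forms of the transformation. The integral form is
\[
Uf=f-\wt\Pi\int_a^x\Xi^*f,\qquad \wt hUf=Uhf\quad\text{if }f(a)\in\cL_a .
\]
It annihilates $M$. The algebraic form is
\[
T(x,E)=1-\wt\Pi(E-\Omega^*)^{-1}\Xi^*\gamma .
\]
It maps solutions of $h\psi=E\psi$ to solutions of $\wt h\psi=E\psi$, and agrees with $U$ on left solutions. By (\ref{lyap}),
\begin{equation}\label{det}
\det T=\det(E-\Lambda)/\det(E-\Omega^*).
\end{equation}

Two cases are of main interest.
\begin{itemize}
\item[(A)] $m$ is arbitrary, and $M=N$ is spanned by any $n$ independent eigenfunctions of $H$. We take $\Xi=\Pi$.
\item[(B)] $m=1$, and $H$ is real and regular at both ends. The columns of $\Pi$ and $\Xi$ are real eigenfunctions with $2n$ distinct eigenvalues $\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_n$, and $S$ is invertible in $(a,b)$.
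\end{itemize}
Case (B) with $n=1$ is the setting of \cite{PT}. Indeed, for $u=(\Pi,\Xi)$ the function $S$ is a nonzero constant multiple of $\det u$, and $(E-\mu_1)T=E-u\,\mathrm{diag}(\lambda_1,\mu_1)u^{-1}$. So on solutions
\[
\partial_x-u'u^{-1}=-(E-\mu_1)\gamma T,
\]
and the partner Hamiltonian of \cite{PT} is $h_1=\gamma\wt h\gamma^{-1}$.

We now attach integers to $M$. For $k\ge0$ put
\[
M_k=\{f\in M:(h^jf)(a)=0\text{ for }j<k\},\qquad Y_k=\{(h^kf)(a):f\in M_k\}.
\]
The space $\bigcap_kM_k$ is $h$-invariant. It is zero, since otherwise it would contain a nonzero solution vanishing at $a$. Also $hM_{k+1}\subset M_k$, so $\cL_a\supset Y_0\supset Y_1\supset\cdots$. Choose an orthonormal basis $e_1,\dots,e_m$ of $\cL_a$ and integers $\kappa_1\ge\dots\ge\kappa_m\ge0$ such that
\[
Y_k=\spn\{e_j:\kappa_j>k\}.
\]
Since $M_k/M_{k+1}\cong Y_k$, we have $\dim M_k=\sum_j(\kappa_j-k)_+$. Equivalently, with $C=\Pi(a)$,
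\begin{equation}\label{kron}
\sum_{j=1}^m\min(\kappa_j,k)=\rank\begin{pmatrix}C\\ C\Lambda\\ \vdots\\ C\Lambda^{k-1}\end{pmatrix},\qquad k\ge1 .
\end{equation}
Thus the $\kappa_j$ are the observability (Kronecker) indices of the pair $(C,\Lambda)$ \cite{K}, and $\sum_j\kappa_j=n$. The main result is the following.

\begin{theorem}\label{t1}
Let $M$ and $N$ have the same subspaces $Y_k$, as they do in cases (A) and (B). Then $S$ is invertible near $a$, and there $\gamma\wt V-A/t\in L^p$, where
\begin{equation}\label{A}
Ae_j=(-1)^{\kappa_j}\kappa_je_j,\qquad A\gamma e_j=-(-1)^{\kappa_j}\kappa_j\gamma e_j .
\end{equation}
Let $\psi\notin M$, $\psi(a)\in\cL_a$ and $(h-E)\psi\in M$; for example, $\psi$ may be a left solution outside $M$. Then
\begin{equation}\label{asym}
U\psi=\frac{t^k}{(2k-1)!!}\bigl((-\gamma)^ke+\eps\bigr),\qquad 0\ne e\in\spn\{e_j:\kappa_j=k\},
\end{equation}
for some $k$, with $(-1)!!=1$. The value $(U\psi)(a)$ is the orthogonal projection of $\psi(a)$ onto $\cL_a\ominus Y_0$. Hence all transformed left solutions vanish at $a$ if and only if $\rank\Pi(a)=m$.
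\end{theorem}

\section{Boundary conditions and spectrum of the transformed problem}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f$ belong to a finite-dimensional $h$-invariant space. Say that $f$ has order $k$ and leading vector $e\neq0$ if $(h^jf)(a)=0$ for $j<k$ and $(h^kf)(a)=e$. We claim that then
\begin{equation}\label{ord}
f=t^k\bigl((-\gamma)^ke/k!+\eps\bigr).
\end{equation}
We have $f'=\gamma Vf-\gamma hf$. For $k=0$ it suffices to integrate and use (\ref{hardy}). For $k\ge1$, the formula for $hf$ and Gronwall's inequality give $f=O(t^k)$. Thus $\int_a^x\gamma Vf=t^k\eps$, and integration gives (\ref{ord}) by induction.

Neither $P$ nor $U$ depends on the choice of bases. In each of $M$ and $N$ choose a basis of functions of order $l$ with leading vectors $l!\,e_j$, $0\le l<\kappa_j$. Let $\Phi(s)$ be the matrix with the columns $s^l(-\gamma)^le_j$, and let $D=\mathrm{diag}(t^l)$. By (\ref{ord}), both $\Pi$ and $\Xi$ have the form $(\Phi(1)+\eps)D$. Hence
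\[
S=tD(\Gamma+\eps)D,\qquad \Gamma=\int_0^1\Phi(s)^*\Phi(s)\,ds>0 .
\]
So $S$ is invertible near $a$, and
\[
P=t^{-1}(P_0+\eps),\qquad P_0=\Phi(1)\Gamma^{-1}\Phi(1)^* .
\]

The matrix $P_0$ equals $\sum\phi(1)\phi(1)^*$, the sum being over any orthonormal basis of the column span $\mathcal P$ of $\Phi$ in $L^2(0,1)$. Let $\ell_l$ be the Legendre polynomials, $\ell_l(1)=1$. The functions
\[
\sqrt{2l+1}\;\ell_l(s)\,\gamma^le_j,\qquad 0\le l<\kappa_j,
\]
form such a basis. They lie in $\mathcal P$, because $\ell_l$ has the parity of $l$ and $\gamma^2=-1$. For $l,l'$ of equal parity $\int_0^1\ell_l\ell_{l'}=\delta_{ll'}/(2l+1)$, and for opposite parity the vectors are orthogonal since $\cL_a\perp\gamma\cL_a$. Consequently
\[
P_0=\sum_j\sum_{l<\kappa_j}(2l+1)(\gamma^le_j)(\gamma^le_j)^* .
\]
By (\ref{dt}), $\gamma\wt V-A/t\in L^p$ with $A=\gamma P_0\gamma^*-P_0$. This gives (\ref{A}), because $\sum_{l<\kappa}(-1)^{l+1}(2l+1)=(-1)^\kappa\kappa$.

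We turn to $\psi$. The space $M+\C\psi$ is $h$-invariant, so the orders of its nonzero elements are bounded. Choose $g\in\psi+M$ of maximal order $k$. Its leading vector $e$ is not in $Y_k$, for otherwise the order could be raised. Subtracting an element of $M_k$, we may assume $e\perp Y_k$. If $k\ge1$, then $(h-E)g$ lies in $M$ and has order $k-1$ and leading vector $e$, so $e\in Y_{k-1}$. In all cases $0\ne e\in\spn\{e_j:\kappa_j=k\}$.

Put $g_0(s)=s^k(-\gamma)^ke/k!$. By (\ref{ord}) and the formula for $S$,
\[
U\psi=Ug=t^k\Bigl(g_0(1)-\Phi(1)\Gamma^{-1}\int_0^1\Phi^*g_0\,ds+\eps\Bigr).
\]
The first two terms in the bracket give the value at $s=1$ of the component of $g_0$ orthogonal to $\mathcal P$. That component is $\ell_k(s)(-\gamma)^ke/(2k-1)!!$. Indeed, this function is orthogonal to $\mathcal P$, and it differs from $g_0$ by an element of $\mathcal P$ because the top coefficient of $\ell_k$ is $(2k-1)!!/k!$. This proves (\ref{asym}).

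Finally, $k=0$ exactly when $\psi(a)\notin Y_0$, and then $e$ is the projection of $\psi(a)$ onto $\cL_a\ominus Y_0$.
\end{proof}

Since $A\gamma^{\kappa_j}e_j=\kappa_j\gamma^{\kappa_j}e_j$, the transformed problem has the indices $\kappa_j$ at $a$, with
\begin{equation}\label{newL}
\wt\cL_a=\spn\{\gamma^{\kappa_j}e_j\},\qquad \wt\cL_a^0=\cL_a\ominus Y_0 .
\end{equation}

For $m=1$ the only index is $n$. Put $q(E)=\det(E-\Lambda)$. For a left solution $\psi$ the proof gives $e=(q(h)g)(a)=q(E)\psi(a)$, because $q(h)M=0$. Hence
\[
U\psi=\frac{q(E)}{(2n-1)!!}\,t^n\bigl((-\gamma)^n\psi(a)+\eps\bigr).
\]
For $n=1$ this contains the vanishing found in \cite{PT}.

For $m=2$, take two eigenfunctions with different eigenvalues. If their values at $a$ are independent, (\ref{kron}) gives the indices $(1,1)$, and the new condition is zero-valued. If these values are parallel, the indices are $(2,0)$, and one channel stays regular. Both cases occur already for $V=0$, $\cL_a=\cL_b$.

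\begin{theorem}\label{t2}
In case (A) the problem $H_M=(\wt V,\wt\cL_a,\cL_b)$ belongs to $\cD$ and has the same matrix $A_b$ as $H$. The operator $U$ maps $M^\perp$ unitarily onto $L^2$, takes $H|_{M^\perp}$ to $H_M$, and preserves the values at $b$ of the eigenfunctions in $M^\perp$.

In case (B) the transformed problem belongs to $\cD$ and has index $n$ at both ends. Its spectrum is that of $H$ with all $\lambda_j$ and $\mu_j$ removed.
\end{theorem}

\begin{proof}
(A) Since $\bigcap_kM_k=0$, we have $S>0$ on $(a,b]$. So $P$ is Hermitian and bounded away from $a$, and $H_M\in\cD$ by Theorem \ref{t1}.

The next step follows \cite{GT,T}. For $f\in L^2$ and $F=\int_a^x\Pi^*f$ we have $|Uf|^2=|f|^2-(F^*S^{-1}F)'$. By Bessel's inequality, $F^*S^{-1}F\le\int_a^x|f|^2$. Therefore
\begin{equation}\label{norm}
\int_a^x|Uf|^2=\int_a^x|f|^2-F(x)^*S(x)^{-1}F(x),
\end{equation}
and $U$ is isometric on $M^\perp$. Let $g$ be continuous with compact support in $(a,b)$, and put $f=g-\Pi\int_x^b\wt\Pi^*g$. Differentiation shows that $F=-S\int_x^b\wt\Pi^*g$, so $Uf=g$. Thus $U$ is onto.

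If $f\perp M$ is an eigenfunction, then $F(b)=0$ and $(Uf)(b)=f(b)$. By Theorem \ref{t1}, $Uf$ also satisfies the condition at $a$. So $U$ takes an orthonormal eigenbasis of $M^\perp$ to an orthonormal eigenbasis of $H_M$.

(B) The matrix $P$ is real and $P-P^T$ is a multiple of $\gamma$, so $\wt V$ is symmetric. By orthogonality, $S=\int_b^x\Xi^*\Pi$ as well. Theorem \ref{t1} thus applies at both ends, with operators $U_a$ and $U_b$.

Let $\varphi$ and $\chi$ be left and right solutions whose values at $a$ and $b$, respectively, do not depend on $E$. The functions $\wt\varphi=U_a\varphi/q(E)$ and $\wt\chi=U_b\chi/q(E)$ are entire in $E$. By (\ref{asym}) they are nonzero left and right solutions for every $E$; at $E=\lambda_j$ one applies (\ref{asym}) to $\partial_E\varphi$ and $\partial_E\chi$. By (\ref{det}) the Wronskians are related by
\[
W\{\wt\varphi,\wt\chi\}=\frac{W\{\varphi,\chi\}}{\prod_j(E-\lambda_j)(E-\mu_j)} .
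\]
The zeros of $W\{\varphi,\chi\}$ are the eigenvalues of $H$ and are simple. The claim follows.
\end{proof}

\section{Recovery of a regular problem from a singular one}

\begin{theorem}\label{t3}
Let $\wt H\in\cD$, and let its indices at $a$ have sum $n$. Then $\wt H=H_M$ for some $H\in\cD$ regular at $a$ and some $M$ spanned by $n$ eigenfunctions of $H$. Consequently, every problem in $\cD$ is obtained from a regular problem by one transformation (A) at each end.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $m=1$ the lowering step below is that of \cite{AHM,BEKT}.

Let $n\ge1$, and take a real $\mu$ outside the spectrum of $\wt H$. The left and right solutions at $E=\mu$ together span all solutions, and the left ones are bounded at $a$. By Lemma \ref{l1}, some right solution $w$ is therefore unbounded at $a$. Take any such $w$. Then
\[
w=t^{-k}(e+\eps),\qquad \wt A_ae=-ke,\qquad k\ge1,\quad e\neq0 .
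\]
The function $w^*\gamma w$ is constant, and it is zero by the condition at $b$. So (\ref{lyap}) holds with $\Pi=\Xi=w$, $\Lambda=\Omega=\mu$ and
\[
S(x)=-1-\int_x^b|w|^2=-\frac{t^{1-2k}}{2k-1}\,(|e|^2+\eps).
\]
Put $V_1=\wt V+[\gamma,ww^*/S]$. We have $ww^*/S=-(2k-1)t^{-1}(ee^*/|e|^2+\eps)$. Hence the new residue at $a$ has the eigenvalues $k-1$ on $e$ and $1-k$ on $\gamma e$, and equals $\wt A_a$ on the orthogonal complement of these vectors. Nothing changes in the singularity at $b$.

In $\wt\cL_a$ replace the direction $\gamma e$ by $e$. This defines $H_1\in\cD$, in which one index $k$ has become $k-1$. By (\ref{int}), the function
\[
u=w/S=-(2k-1)t^{k-1}(e/|e|^2+\eps)
\]
is an eigenfunction of $H_1$ with eigenvalue $\mu$, and $u(b)=-w(b)$. Since $(-1/S)'=|u|^2$, we have $\int_a^x|u|^2=-1/S(x)$. Thus $\|u\|=1$ and
\begin{equation}\label{back}
\wt V=V_1+\Bigl[\gamma,\;uu^*\Big/\!\int_a^x|u|^2\Bigr].
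\end{equation}

By induction $H_1=H_{M'}$. By Theorem \ref{t2}, $u=U'f$, where $U'$ is the operator associated with $M'$ and $f\perp M'$ is a normalized eigenfunction of $H$ with $f(b)=u(b)$. Put $M=M'\oplus\C f$.

In case (A), $P(x)=\sum\phi(x)\phi(x)^*$, the sum being over a basis of the given space that is orthonormal in $L^2(a,x)$. The component of $f$ orthogonal to $M'$ in $L^2(a,x)$ takes the value $u(x)$ at $x$. By (\ref{norm}) its squared norm is $\int_a^x|u|^2$. Hence
\[
P_M=P_{M'}+uu^*\Big/\!\int_a^x|u|^2 ,
\]
and (\ref{back}) shows that $H_M$ has the potential $\wt V$.

It remains to compare the conditions at $a$. By (\ref{newL}) and Theorem \ref{t1}, the space $\cL_a^0$ of $H_M$ is the orthogonal complement of $u(a)$ in the space $\cL_a^0$ of $H_1$. If $k>1$, then $u(a)=0$ and the latter space is $\wt\cL_a^0$. If $k=1$, then $u(a)$ is a nonzero multiple of $e$ and the latter space is $\wt\cL_a^0\oplus\C e$. In both cases $H_M=\wt H$.

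For the last assertion, apply the result first at $b$ and then at $a$.
\end{proof}

\section{Spectral data of the singular problems}

Let $(a,b)=(0,1)$, and fix $\cL_b$, identifying it with $\C^m$. In this section we consider the problems in $\cD$ that are regular at $b$ and \emph{canonical}, that is, $\gamma V=-V\gamma$. The matrix $[\gamma,P]$ anticommutes with $\gamma$, so all the above transformations preserve the canonical form.

The \emph{spectral data} of a problem are its distinct eigenvalues $\lambda_j$ and the matrices $\alpha_j=\sum f(b)f(b)^*$, summed over an orthonormal basis of the eigenspace. For $g\in L^2((0,1);\C^m)$ and $\eta\in L^p((-1,1);\C^{m\times m})$ put
\[
\widehat g(E)=\int_0^1e^{iE(2s-1)}g(s)\,ds,\qquad
J_\eta(g)=\|g\|^2+\int_0^1\!\!\int_0^1g(s)^*\eta(s-s')g(s')\,ds'ds .
\]
For a canonical $V\in L^p$, let $\chi(x,E)$ be the $2m\times m$ solution for which $\chi(b,E)$ is the embedding $\C^m=\cL_b\subset\C^{2m}$. Put $\cF f(E)=\int_0^1\chi(x,\bar E)^*f(x)\,dx$.

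We use Krein's theorem on accelerants in the following form. Up to a reflection and a constant unitary change of basis, it is contained in \cite[Theorems 1.1--1.4 and 2.1, Lemma 2.1]{Pu}.

\medskip
\noindent(K) \emph{The map $\cF$ is a bijection of $L^2((0,1);\C^{2m})$ onto the set of all $\widehat g$. There is a unique $\eta\in L^p$ such that $\|f\|^2=J_\eta(g)$ whenever $\cF f=\widehat g$. The map $V\mapsto\eta$ is a bijection from the canonical $L^p$ potentials onto the set of $\eta\in L^p$ with $\eta(-s)=\eta(s)^*$ and $J_\eta$ positive definite.}
\medskip

Now take any sequence of distinct real $\lambda_j$ and nonzero matrices $\alpha_j\ge0$. Write $\alpha_j=\sum_iv_{ji}v_{ji}^*$ with $v_{ji}$ linearly independent for each $j$, and put
\[
\cE=\{e^{-i\lambda_j(2s-1)}v_{ji}\},\qquad
d_k=\dim\{g\perp\cE:\ E^k\,\widehat g(E)\in L^2(\mathbb R)\}.
\]

\begin{theorem}\label{t4}
The sequence $(\lambda_j,\alpha_j)$ is the spectral data of a canonical problem in $\cD$ regular at $b$ if and only if
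\begin{itemize}
\item[(i)] there is $\eta\in L^p$ with $\sum_j\widehat g(\lambda_j)^*\alpha_j\widehat g(\lambda_j)=J_\eta(g)$ for all $g$;
\item[(ii)] the system $\cE$ is minimal in $L^2((0,1);\C^m)$.
\end{itemize}
The problem is unique, and its indices at $a$ are determined by
\begin{equation}\label{dk}
d_k=\sum_{j=1}^m(\kappa_j-k)_+,\qquad k=0,1,\dots
\end{equation}
\end{theorem}

Condition (i) says that $\sum_j\alpha_je^{-2i\lambda_js}$ differs from the delta function by an $L^p$ function on $(-1,1)$. The description of regular problems in \cite{MP,Pu} requires $\cE$ to be complete. By (\ref{dk}), the singular problems are exactly those for which it is not.

\begin{proof}
\emph{Regular problems.} For $V\in L^p$ put $f_{ji}=\chi(\cdot,\lambda_j)v_{ji}$. If $\cF f=\widehat g$, then
\begin{equation}\label{pair}
\int_0^1f_{ji}^*f=v_{ji}^*\,\widehat g(\lambda_j),
\end{equation}
which is the scalar product of $g$ with the corresponding element of $\cE$. For the data of a regular problem the $f_{ji}$ form an orthonormal basis. So (K) gives (i), (ii) and $d_0=0$.

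Conversely, assume (i), (ii) and $d_0=0$. The form $J_\eta$ is non-negative, has no null vectors, and is a compact perturbation of $\|g\|^2$. Hence it is positive definite, and (K) provides $V$. By (i) and (\ref{pair}), the $f_{ji}$ satisfy Parseval's identity, so $f=\sum f_{ji}\int f_{ji}^*f$ for all $f$. By (ii) they have a biorthogonal system. Applying the expansion to its elements, we see that the $f_{ji}$ are an orthonormal basis.

Green's formula now gives $f_{ji}(a)^*\gamma f_{j'i'}(a)=0$ for all pairs. So these boundary values lie in a Lagrangian subspace $\cL_a$, and $(V,\cL_a,\cL_b)$ has the given data. It is the only such regular problem, since the data determine $\eta$, then $V$, and then the eigenbasis.

\emph{Necessity.} By Theorem \ref{t3} the problem is $H_M$ with a regular $H$. By Theorem \ref{t2} its data are those of $H$ with $n$ rank one terms removed. This changes $\eta$ by a bounded function and replaces $\cE$ by a subsystem, so (i) and (ii) persist. By (\ref{pair}), $g\perp\cE$ exactly when $\widehat g\in\cF M$.

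For $f\in M$ and real $E\to\infty$, formula (\ref{lagr}) and the standard asymptotics $\chi(a,E)=e^{E\gamma}\chi(b)+o(1)$ give
\[
E\,\cF f-\cF hf=\chi(a,E)^*\gamma f(a)=\chi(b)^*(\gamma\cos E+\sin E)f(a)+o(1).
\]
The periodic term vanishes identically only if $f(a)=0$. So $E\,\cF f\in L^2$ if and only if $f(a)=0$, and then $E\,\cF f=\cF hf$. By induction, $E^k\cF f\in L^2$ if and only if $f\in M_k$. Thus $d_k=\dim M_k$, which is (\ref{dk}) by Theorem \ref{t1}.

\emph{Sufficiency.} By (i), $d_0$ is the dimension of the null space of $J_\eta$, and so is finite. If $d_0>0$, take $0\ne g\perp\cE$ and a real $\mu\notin\{\lambda_j\}$ with $v=\widehat g(\mu)\ne0$. Add the pair $(\mu,vv^*)$ to the sequence. The new exponential lies outside the closed span of $\cE$. Hence (i) and (ii) persist and $d_0$ drops by one.

After finitely many steps we reach the data of a regular problem $H$. Let $M$ be spanned by its eigenfunctions with the added eigenvalues. By Theorem \ref{t2}, $H_M$ has the original data.

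\emph{Uniqueness.} Two problems with the same data have the same $n=d_0$. Run the proof of Theorem \ref{t3} for both, with the same $\mu$ and the same $w(b)$ at each step. This is possible, because we need only avoid two discrete spectra and two proper subspaces of $\cL_b$. In both cases $M$ has an orthonormal eigenbasis with the eigenvalues $\mu$ and the values $-w(b)$ at $b$. So the two regular problems have the same data and coincide, and so do the two spaces $M$.
\end{proof}

\section{Conclusion}

The trace formula of \cite{P,PT} extends to all the transformations considered above. Let $G$ and $\wt G$ be the kernels of $(H-E)^{-1}$ and $(\wt H-E)^{-1}$.

\begin{theorem}\label{t5}
Let $H$ be regular at both ends. Let $\wt H$ be obtained from it by a transformation (A) at one or both ends, or by a transformation (B), or let $\wt H$ be the partner $h_1$ of \cite{PT}. Let $E_1,\dots,E_r$ be the removed eigenvalues, counted with multiplicity. Then for $E$ outside the spectrum of $H$ the difference of the resolvents is of trace class, and its trace is
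\begin{equation}\label{trace}
\int_a^b\tr(\wt G-G)(x,x,E)\,dx=\sum_{j=1}^r\frac1{E-E_j}.
\end{equation}
\end{theorem}

\begin{proof}
In all cases $\wt H\in\cD$ and $\wt\cL_c^0\subset\cL_c$. Put $Z=\wt V-V$. For $\psi$ in the domain of $\wt H$ we have $\wt A_c\psi(c)=0$. So (\ref{class}) and (\ref{graph}) give
\[
|Z(y)\psi(y)|\le\omega(y)(\|\psi\|+\|\wt H\psi\|)\qquad\text{with }\omega\in L^1(a,b).
\]
Such $\psi$ satisfy the boundary conditions of $H$. Variation of constants therefore gives
\[
(\wt G-G)(x,x')=-\int_a^bG(x,y)Z(y)\wt G(y,x')\,dy .
\]
The kernel $G$ is bounded. So the right side is an integral of operators of rank at most $2m$ whose trace norms are $O(\omega(y))$, and the difference is of trace class. Its kernel is continuous in the open square by dominated convergence, and its trace is the left side of (\ref{trace}) by Fubini's theorem.

For real $E$ the resolvents $B$ and $\wt B$ are compact and self-adjoint. By Krein's formula \cite[Chapter 8]{Y}, $\tr(\wt B-B)=\int\xi(s)\,ds$. Here, for $s>0$, $\xi(s)$ is the number of eigenvalues of $\wt B$ above $s$ minus that of $B$. For $s<0$ it is the number of eigenvalues of $B$ below $s$ minus that of $\wt B$. By Theorem \ref{t2} the two lists of eigenvalues differ only by the numbers $(E_j-E)^{-1}$. This gives (\ref{trace}) for real $E$, and analytic continuation gives it in general.
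\end{proof}

Thus the boundary conditions of the transformed problem depend on the transformation functions through the ranks (\ref{kron}) and the subspaces $Y_k$, while the trace depends only on the removed eigenvalues. We have not treated $p=1$ or non-integer indices. For two components both are admitted in \cite{BEKT}.

\end{document}
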